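# Relative Hofer diameters at the critical dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swoboda and Ziltener showed that the unit ball of $\mathbb R^{2n}$, $n\ge2$, contains compact sets of Hausdorff dimension at most $n+1$ with positive relative Hofer diameter. Their lower bound in that dimension is at most $\pi/\sqrt n$. We construct sets of dimension $n$ whose relative Hofer diameter and displacement energy are at least $\pi-\varepsilon$. The dimension is optimal. The constant is optimal for the displacement energy, and optimal up to a factor $2$ for the diameter. We also compute the relative Hofer norm of every unitary map of the unit sphere. This raises the lower bound for the diameter of the sphere from $\pi/2$ to $(1-1/n)\pi$.

## 1. Introduction

Identify $\mathbb R^{2n}$ with $\mathbb C^n$. Let $B$ be the closed unit ball and $S=\partial B$. For a compactly supported Hamiltonian $H:[0,1]\times\mathbb C^n\to\mathbb R$ with flow $\varphi_H^t$, put
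$$E_+(H)=\int_0^1\max H_t\,dt,\qquad E_-(H)=\int_0^1\min H_t\,dt,\qquad \|H\|=E_+(H)-E_-(H).$$
Let $X\subset\mathbb C^n$ be compact. Following [SZ1], let $\operatorname{Ham}(X)$ be the group of maps $\varphi_H^1|_X$, where $\varphi_H^t(X)=X$ for all $t$. The *relative Hofer norm* and the *relative Hofer diameter* are
$$\|\phi\|_X=\inf\{\|H\|:\varphi_H^1|_X=\phi\},\qquad \operatorname{diam}(X)=\sup_{\phi\in\operatorname{Ham}(X)}\|\phi\|_X .$$
In this infimum the flow need not preserve $X$. The *displacement energy* is
$$e(X)=\inf\{\|H\|:\varphi_H^1(X)\cap X=\emptyset\}.$$

In [SZ1] the Hamiltonians need not have compact support. This gives the same quantities. Indeed, one can subtract $H_t(0)$ and multiply by a cutoff function with values in $[0,1]$ that equals $1$ near $\bigcup_t\varphi_H^t(X)$. Doing so does not increase the oscillation.

Swoboda and Ziltener asked how large the diameter of a set of given Hausdorff dimension can be [SZ1, Question 3]. For the ball this is the number
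$$D(n,d)=\sup\{\operatorname{diam}(X):X\subset B\text{ compact},\ \dim_H X\le d\}.$$
Let $D_e(n,d)$ be the same supremum with $e(X)$ in place of $\operatorname{diam}(X)$. We assume $n\ge2$ throughout.

### Previous results

The main theorem of [SZ1] states that
$$\operatorname{diam}(S)\ge\frac\pi2,\qquad D(n,d+1)\ge\frac{\pi}{k(n,d)}\quad\text{for } n\le d\le 2n-1 .$$
Here $k(n,d)\ge2$ is a combinatorially defined integer, and $k(n,n)\ge\sqrt n$. The theorem says nothing about dimensions below $n+1$. I know of no later improvement of these lower bounds.

The upper bound $8\pi$ of [SZ1] was improved by Khanevsky and Ziltener [KZ], whose estimate gives $\operatorname{diam}(X)\le2\pi$ for all compact $X\subset B$.

For the displacement energy, Chekanov's theorem applied to the Lagrangian studied in [SZ2] gives $D_e(n,n)\ge\pi/2$, and the sphere gives $D_e(n,2n-1)=\pi$. Guggisberg and Ziltener [GZ] showed that countably $n$-rectifiable sets of vanishing $n$-dimensional Hausdorff measure $\mathcal H^n$ are instantaneously displaceable.

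### New results

By a *star-shaped domain* we mean a compact domain $K\subset\mathbb C^n$ with $0$ in its interior, whose boundary is smooth and transverse to the radial vector field. Let $a(K)>0$ be the least action of a closed characteristic on $\partial K$. Thus $a(B)=\pi$, and for convex $K$ the number $a(K)$ is the Ekeland–Hofer–Zehnder capacity.

**Theorem A.** *Let $K$ be a star-shaped domain and $0<L<a(K)$. There is a compact connected set $X\subset\operatorname{int}K$ such that*
$$0<\mathcal H^n(X)<\infty,\qquad \operatorname{diam}(X)\ge L,\qquad e(X)\ge L .$$

**Corollary B.** *For every $d\ge n$,*
$$\pi\le D(n,d)\le2\pi\qquad\text{and}\qquad D_e(n,d)=\pi .$$
*For $d<n$ both numbers are zero.*

The new content of Corollary B is the pair of lower bounds. The upper bounds and the vanishing are elementary, and we prove them in §2 for completeness.

**Theorem C.** *Let $U\in\mathrm U(n)$. Let $\Theta(U)$ be the length of the shortest closed arc of the unit circle that contains all eigenvalues of $U$. Then*
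$$\big\|U|_S\big\|_S=\tfrac12\Theta(U).$$
*In particular, $\operatorname{diam}(S)\ge(1-\frac1n)\pi$.*

Theorem A improves the second statement of the Swoboda–Ziltener theorem for every $n\ge2$, in both the dimension and the constant. Theorem C improves the first statement for every $n\ge3$. For $n=2$ it gives the old bound $\pi/2$. The exact values of $\operatorname{diam}(S)$, and of $D(n,d)$ for $d\ge n$, are not determined here.

### Method and credits

The main step is Proposition 5. It produces an $n$-dimensional set $Y$ in an arbitrarily thin shell with the following property: every diffeomorphism generated by a Hamiltonian of norm at most $L$ sends some point of $Y$ into $Y$, *with action bounded by a constant independent of the diffeomorphism*. We join two such sets by an annulus. Twisting the annulus makes the actions on the two sets differ by as much as we like.

The proofs are finite-dimensional. They use a discrete action functional in the style of Chaperon [Ch], the saddle point min–max of Rabinowitz [R2], and continuity arguments for action selectors due to Viterbo [V] and Hofer–Zehnder [HZ]. The idea that finitely many cotangent fibres suffice up to a small Hofer error appears in the approximability theory of Ambrosioni, Biran and Cornea [ABC]. A wave construction closely related to the shear in §2 appears in Hu [Hu, §2].

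## 2. Conventions and upper bounds

Write $z=q+ip$ and $\omega=\sum dq_j\wedge dp_j$. Put $\lambda_z=\frac12\omega(z,\cdot)$ and $X_H=i\nabla H$, so that $d\lambda=\omega$ and $dH=-\omega(X_H,\cdot)$. The *action function* of $\psi=\varphi_H^1$ is
$$A_\psi(z)=\int_0^1\big(H_t-\lambda(X_{H_t})\big)(\varphi_H^tz)\,dt .$$
It has compact support, and Cartan's formula gives
$$dA_\psi=\lambda-\psi^*\lambda. \tag{1}$$
Hence it depends only on $\psi$, and $A_{\psi\phi}=A_\psi\circ\phi+A_\phi$. The *action spectrum* is $\operatorname{Spec}\psi=\{A_\psi(z):\psi z=z\}$.

**A shear.** Let $\Lambda,\delta>0$ and $0<\eta<\delta/2$. By smoothing a triangular wave, choose a smooth $2\delta$-periodic function $w:\mathbb R\to[0,\Lambda\delta]$ with $|w'|=\Lambda$ outside the $\eta$-neighbourhood of $\delta\mathbb Z$. Put $G(z)=\sum_jw(q_j)$. Its time-one map $g(z)=z+i\nabla G(z)$ preserves $\operatorname{Re}z$. Moreover,
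$$0\le G\le n\Lambda\delta,\qquad |g(z)-z|<\Lambda\ \Longrightarrow\ \operatorname{dist}(\operatorname{Re}z,\delta\mathbb Z^n)\le\sqrt n\,\eta. \tag{2}$$

**Lemma 1.** *Let $X$ be compact. Then $\operatorname{diam}(X)\le2e(X)$. If $\mathcal H^n(X)=0$, then $e(X)=0$.*

*Proof.* The first claim is the usual commutator trick (cf. [EP]). Suppose that $\sigma=\varphi_H^1$ displaces $X$, and let $\phi\in\operatorname{Ham}(X)$. By cutting off a Hamiltonian whose flow preserves $X$, extend $\phi$ to a compactly supported Hamiltonian diffeomorphism $\theta$ that is the identity on $\sigma(X)$. Then $\theta\sigma^{-1}\theta^{-1}\sigma$ equals $\phi$ on $X$. By conjugation invariance its Hofer norm is at most $2\|H\|$.

If $\mathcal H^n(X)=0$, then $\operatorname{Re}X\subset\mathbb R^n$ is a compact Lebesgue null set. Fix $\delta>0$. Since $\operatorname{Re}X+\delta\mathbb Z^n$ is also null, we can translate $X$ so that $\operatorname{Re}X$ misses $\delta\mathbb Z^n$. Take $\Lambda$ larger than the Euclidean diameter of $X$. By (2), $g$ displaces $X$ when $\eta$ is small. Thus $e(X)\le n\Lambda\delta$ for every $\delta>0$. ∎

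## 3. The discrete action

### Generating functions

We say that $s\in C^\infty(\mathbb C^n)$ *generates* a map $\phi$ if
$$Z=\phi(z)\iff Z-z=i\nabla s\big(\tfrac{z+Z}2\big).$$
The *action* of the step from $z$ to $Z=\phi(z)$ is then defined as $s(\frac{z+Z}2)-\frac12\omega(z,Z)$. Three examples are immediate.

* The zero function generates the identity, with action $0$.
* For $\mu>0$, the function $-\mu|x|^2$ generates the rotation $R_\mu z=\frac{1-i\mu}{1+i\mu}z$, with action $0$. The only fixed point of $R_\mu$ is the origin.
* The function $G$ generates $g$, with action $G(z)-\frac12\omega(z,gz)$.

Next, let $\phi_t$ be the flow of a compactly supported Hamiltonian $H$, on a time interval around $0$ on which $\|d\phi_t-\mathrm{id}\|<1$. Write $Z=\phi_tz$. The map $z\mapsto x=(z+Z)/2$ is a diffeomorphism, so
$$s_t(x)=A_{\phi_t}(z)+\tfrac12\omega(z,Z)$$
defines a smooth family of compactly supported functions with $s_0=0$. By (1), $ds_t=\omega(z-Z,dx)$. Hence $s_t$ generates $\phi_t$, with action $A_{\phi_t}$. Differentiating the definition in $t$ at fixed $z$ gives
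$$\partial_ts_t(x)+\tfrac12\omega(z-Z,\dot Z)=H_t(Z)+\tfrac12\omega(z-Z,\dot Z).$$
This is the Hamilton–Jacobi equation
$$\partial_ts_t(x)=H_t(Z). \tag{3}$$

For a general compactly supported $H$, cut $[0,1]$ into $\ell$ equal intervals, short enough for this construction to apply on each. We call the resulting list $s_1,\dots,s_\ell$ a *block for $H$*. By (3),
$$E_-(H)\le\sum_js_j(x_j)\le E_+(H)\qquad\text{for all }x_1,\dots,x_\ell. \tag{4}$$

If $F\ge0$ is autonomous, we use the same $\ell$ for all the Hamiltonians $tF$ with $|t|\le1$. Their blocks depend smoothly on $t$, and (3) gives
$$0\le\partial_t\sum_js_j(x_j)\le\max F. \tag{5}$$
If the $x_j$ are the midpoints of the successive steps of the orbit of a point $z$, then the derivative in (5) equals $F(z)$, because $F$ is constant along its flow.

### Words

Let $m$ be odd, and let $s_1,\dots,s_m$ generate $\phi_1,\dots,\phi_m$. For $\zeta=(\zeta_j)_{j\in\mathbb Z/m}$ in $V=(\mathbb C^n)^m$, put $x_j=(\zeta_j+\zeta_{j+1})/2$ and
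$$Q(\zeta)=-\tfrac12\sum_j\omega(\zeta_j,\zeta_{j+1}),\qquad \Phi(\zeta)=Q(\zeta)+\sum_js_j(x_j).$$

**Lemma 2.** *The critical points of $\Phi$ are the cyclic sequences with $\zeta_{j+1}=\phi_j(\zeta_j)$ for all $j$. The critical value is the sum of the actions of the steps.*

*Proof.* Direct calculation gives
$$d\Phi=\sum_j\omega\big(\zeta_{j+1}-\zeta_j-i\nabla s_j(x_j),\,dx_j\big).$$
Since $m$ is odd, $(x_1,\dots,x_m)$ is a system of linear coordinates on $V$. This proves the first claim. The second follows from the definition of the action of a step. ∎

Applied to a block, with a zero added if needed to make $m$ odd, Lemma 2 and Sard's theorem show that $\operatorname{Spec}\psi$ has measure zero. Applied to a list of zeros, Lemma 2 shows that $\ker Q$ consists of the constant sequences.

A *word* is a list $s_1,\dots,s_m$ as above in which $s_m(x)=-\mu|x|^2$ and the other entries are bounded with bounded gradients. We insert a zero entry when needed to make $m$ odd.

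Let $V_+$ be the sum of the positive eigenspaces of $Q$, and $V_-$ the sum of the negative eigenspaces and the kernel. We always take $\mu>0$ so small, depending only on $m$, that $Q-\mu|x_m|^2$ is positive definite on $V_+$. This form is negative definite on $V_-$, so it is nondegenerate. Therefore the function $\Phi$ of a word has the following properties:

* $\Phi$ is bounded below on $V_+$ and bounded above on $V_-$;
* $|\nabla\Phi(\zeta)|\to\infty$ as $|\zeta|\to\infty$.

Both properties hold uniformly over the compact parameter families used below.

The *descending flow* of a function $\Phi$ is the flow of $-\nabla\Phi/\sqrt{1+|\nabla\Phi|^2}$. It is complete and has speed at most $1$. It decreases $\Phi$ at a definite rate on any set where $|\nabla\Phi|$ is bounded away from zero.

Let $\Gamma$ be the set of continuous maps $\gamma:V_+\to V$ at bounded distance from the inclusion. Define
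$$c(\Phi)=\sup_{\gamma\in\Gamma}\ \inf_{V_+}\Phi\circ\gamma .$$
We use the following consequence of Brouwer's fixed point theorem:

> $(*)$ A continuous map between finite-dimensional vector spaces that is at bounded distance from a linear isomorphism has a zero.

**Lemma 3.** *The number $c(\Phi)$ is a critical value of $\Phi$. For two words with the same $m$ and $\mu$,*
$$\inf(\Phi'-\Phi)\le c(\Phi')-c(\Phi)\le\sup(\Phi'-\Phi). \tag{6}$$

*Proof.* By $(*)$, each $\gamma(V_+)$ meets $V_-$. Hence $\inf_{V_+}\Phi\le c(\Phi)\le\sup_{V_-}\Phi$, and $c=c(\Phi)$ is finite.

If $c$ were a regular value, $|\nabla\Phi|$ would be bounded away from zero on $\Phi^{-1}[c-\varepsilon,c+\varepsilon]$ for some $\varepsilon>0$. Take $\gamma\in\Gamma$ with $\inf\Phi\circ\gamma>c-\varepsilon$, and run the descending flow backwards for a long fixed time. This gives an element of $\Gamma$ on which $\Phi\ge c+\varepsilon$, a contradiction. Inequality (6) is immediate from the definition. ∎

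### Admissible functions

Call a compactly supported smooth function $F\ge0$ *admissible of height $h$* if $h=\max F>0$ and
$$\operatorname{Spec}(\varphi_F^t)\cap(0,th)=\emptyset\qquad\text{for all }t\in(0,1].$$

**Lemma 4.** *Let $F$ be admissible of height $h$. Let $\Phi_{t,\mu}$ be the function of a word consisting of a block for $tF$, fixed numbers of zeros before and after it, and the last entry $-\mu|x|^2$. Then $c(\Phi_{t,\mu})\to th$ as $\mu\to0$, uniformly in $t\in[0,1]$.*

*Proof.* The only critical value of $\Phi_{0,\mu}$ is $0$. By (5) and (6), $c(\Phi_{t,\mu})$ is continuous in $t$ and at most $th$.

Let $z_*$ be a maximum point of $F$. Each of the $\ell$ functions in the block has value $th/\ell$ and gradient zero at $z_*$. Their Hessians tend to zero uniformly as $t\to0$. The constant sequence $\zeta_*=(z_*,\dots,z_*)$ lies in $\ker Q$. So for $\xi\in V_+$,
$$\Phi_{t,\mu}(\zeta_*+\xi)\ge th+Q(\xi)-\big(o(1)+2\mu\big)|\xi|^2-2\mu|z_*|^2,$$
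where $o(1)$ depends only on $t$ and tends to $0$ with $t$. Hence there is $t_0\in(0,1]$ such that
$$c(\Phi_{t,\mu})\ge th-2\mu|z_*|^2$$
for $0\le t\le t_0$ and all small $\mu$.

Fix $0<\varepsilon<t_0h/2$. We claim that for small $\mu$, no $\Phi_{t,\mu}$ with $t\in[t_0,1]$ has a critical value in $[\varepsilon,th-\varepsilon]$. Indeed, all fixed points of $R_\mu\varphi_F^t$ lie in a fixed closed ball around $0$ containing $\operatorname{supp}F$. If the claim failed, a limit as $\mu\to0$ would give a fixed point of some $\varphi_F^t$ with action in $[\varepsilon,th-\varepsilon]$, contrary to admissibility.

For small $\mu$, the inequality $c(\Phi_{t,\mu})>th-\varepsilon$ holds on $[0,t_0]$. By the claim and continuity, it holds on all of $[0,1]$. ∎

## 4. Half-dimensional sets that return with bounded action

**Proposition 5.** *Let $F$ be admissible of height $h$, and let $0<L<h$. There are a constant $M>0$ and a set $Y\subset\operatorname{supp}F$, which is the image of a closed, possibly disconnected, $n$-manifold under a smooth map, with the following property. For every $\psi=\varphi_H^1$ with $\|H\|\le L$, there is a point $y$ such that*
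$$y\in Y,\qquad\psi(y)\in Y,\qquad|A_\psi(y)|\le M .$$

*Proof.* Write $f^t=\varphi_F^t$.

**Step 1: the set $Y$.** Choose $r$ with $\operatorname{supp}F\subset\{|z|<r\}$, and put $\Lambda=2r$. Choose $\delta>0$ with $n\Lambda\delta<(h-L)/2$. Let
$$P=\{z:\operatorname{Re}z\in\delta\mathbb Z^n\}.$$
This is a locally finite disjoint union of affine $n$-planes.

Fix a smooth nondecreasing function $\beta:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. By Sard's theorem, the compactly supported function $(u,z)\mapsto\beta'(u)F(z)$ on $\mathbb R\times P$ has a regular value $\kappa\in(0,(h-L)/6)$. Then
$$L+n\Lambda\delta+3\kappa<h. \tag{7}$$
Define
$$N=\{(u,z)\in\mathbb R\times P:\beta'(u)F(z)=\kappa\},\qquad Y=\{f^{\beta(u)}(z):(u,z)\in N\},$$
$$M=4h+\tfrac12r^2+2\max_{|t|\le1}\max_{\mathbb C^n}|A_{f^t}| .$$
The set $N$ is a closed $n$-manifold, and $Y\subset\operatorname{supp}F$. None of these choices involves $H$.

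**Step 2: a function with two extra variables.** Let $\|H\|\le L$, and write $E_\pm=E_\pm(H)$. For $\eta\in(0,\delta/2)$, let $G$ and $g$ be as in §2. For $(u,v)\in\mathbb R^2$, let $\Phi_{u,v}$ be the function of the word
$$G,\quad\text{block for }\beta(u)F,\quad\text{block for }H,\quad\text{block for }-\beta(v)F,\quad-\mu|x|^2 .$$
Let $\Phi^0_{u,v}$ be obtained by replacing $G$ and the entries of the block for $H$ by zeros. By (2) and (4),
$$E_-\le\Phi_{u,v}-\Phi^0_{u,v}\le E_++n\Lambda\delta. \tag{8}$$
Lemma 4 applies to $\Phi^0_{1,0}$. With (6) and (8) it shows that, for all small $\mu$,
$$c(\Phi_{1,0})\ge h+E_--\kappa. \tag{9}$$
Fix such a $\mu$, and put
$$W(\zeta,u,v)=\Phi_{u,v}(\zeta)-\kappa u+\kappa v,$$
$$b_1=E_++n\Lambda\delta+\kappa,\qquad b_0=b_1-2h-2\kappa .$$
Since $0\le E_+\le L$, we have $[b_0,b_1]\subset[-3h,h]$. By (5), for fixed $\zeta$ the oscillation of $W$ over $(u,v)\in[0,1]^2$ is at most $b_1-b_0$.

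**Step 3: $W$ has a critical point in $V\times[0,1]^2$ with value in $[b_0,b_1]$.** Suppose that it does not. We will contradict (9).

We start over the diagonal of the square. The steps of the word for $\Phi^0_{t,t}$ compose to $R_\mu f^{-\beta(t)}f^{\beta(t)}=R_\mu$, and the actions of the two blocks cancel. So $0$ is the only critical value of $\Phi^0_{t,t}$. Hence $|\nabla\Phi^0_{t,t}|$ is bounded away from zero on $\{\Phi^0_{t,t}\ge\kappa\}$, uniformly in $t\in[0,1]$. Also, $\Phi^0_{t,t}$ is uniformly bounded above on $V_-$.

Applying the descending flow of $\Phi^0_{t,t}$ to $V_-$ for a long fixed time therefore gives a continuous map $\sigma:[0,1]\times V_-\to V$ such that $\sigma(t,\xi)-\xi$ is bounded and $\Phi^0_{t,t}(\sigma(t,\xi))\le\kappa$. By (8),
$$W(\sigma(t,\xi),t,t)\le b_1. \tag{10}$$

Now consider the descending flow of $W$ on $V\times\mathbb R^2$. Since $\beta'$ vanishes outside $(0,1)$, this flow satisfies
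$$\dot u>0\ \text{ if }u\notin(0,1),\qquad\dot v<0\ \text{ if }v\notin(0,1).$$
Let
$$\Delta=(\{1\}\times[0,1])\cup([0,1]\times\{0\})$$
be the union of the right and bottom sides of the square. A trajectory starting over the square stays over it until it reaches $V\times\Delta$, and then leaves the closed square immediately.

For $T>0$, let $\tau$ be the minimum of $T$ and the first time at which the trajectory lies in $V\times\Delta$. This is a continuous function on $V\times[0,1]^2$. It is lower semicontinuous because $\Delta$ is closed, and upper semicontinuous because the exit is immediate.

By our assumption and the growth of $|\nabla\Phi_{u,v}|$, the norm $|\nabla W|$ is bounded away from zero on $W^{-1}[b_0,b_1]\cap(V\times[0,1]^2)$. So we can choose $T$ such that any trajectory that starts in $\{W\le b_1\}$ and stays over the square for time $T$ ends in $\{W\le b_0\}$.

Flow each point $(\sigma(t,\xi),t,t)$ for its time $\tau$, and denote the endpoint by
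$$\big(\zeta(t,\xi),u(t,\xi),v(t,\xi)\big).$$
It depends continuously on $(t,\xi)$, and $\zeta(t,\xi)-\xi$ is bounded. By (10), every endpoint satisfies
$$\big[(u,v)\in\Delta\ \text{ and }\ W\le b_1\big]\qquad\text{or}\qquad W\le b_0. \tag{11}$$
The corners $(0,0)$ and $(1,1)$ lie in $\Delta$, so the points with $t=0$ or $t=1$ do not move.

Let $\gamma\in\Gamma$. Consider the map $[0,1]\times V_-\times V_+\to\mathbb R\times V$ given by
$$(t,\xi,\xi')\longmapsto\big(u(t,\xi)+v(t,\xi)-1,\ \ \zeta(t,\xi)-\gamma(\xi')\big).$$
Its first component is $-1$ at $t=0$ and $1$ at $t=1$. Extend the map to all $t\in\mathbb R$ as follows. The first component is $t-1$ for $t<0$ and $t$ for $t>1$. The second component is independent of $t$ on each of $(-\infty,0]$ and $[1,\infty)$. The extension is at bounded distance from the linear isomorphism $(t,\xi,\xi')\mapsto(t,\xi-\xi')$. By $(*)$ it has a zero, and necessarily $t\in[0,1]$ there.

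We obtain an endpoint $(\zeta,u,v)$ with $\zeta\in\gamma(V_+)$ and $u+v=1$. In the first case of (11), we must have $(u,v)=(1,0)$. In the second case, replacing $(u,v)$ by $(1,0)$ increases $W$ by at most $b_1-b_0$. In both cases $W(\zeta,1,0)\le b_1$, that is, $\Phi_{1,0}(\zeta)\le b_1+\kappa$. Since $\gamma$ was arbitrary,
$$c(\Phi_{1,0})\le E_++n\Lambda\delta+2\kappa .$$
With (9) this gives $h\le\|H\|+n\Lambda\delta+3\kappa$, contradicting (7).

**Step 4: the critical point gives the required point.** By Lemma 2, a critical point from Step 3 determines a cycle
$$z\ \mapsto\ z'=g(z)\ \mapsto\ y=f^{\beta(u)}(z')\ \mapsto\ \psi(y)\ \mapsto\ z''=f^{-\beta(v)}(\psi y)\ \mapsto\ R_\mu z''=z .$$
By the remark after (5), the equations $\partial_uW=\partial_vW=0$ read
$$\beta'(u)F(z')=\kappa=\beta'(v)F(z''). \tag{12}$$
Thus $z',z''\in\operatorname{supp}F$. It follows that $|z'|<r$ and $|z|=|z''|<r$, so $|g(z)-z|<\Lambda$. By (2), the point $\operatorname{Re}z=\operatorname{Re}z'$ is within $\sqrt n\,\eta$ of $\delta\mathbb Z^n$.

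The critical value is
$$G(z)-\tfrac12\omega(z,z')+A_{f^{\beta(u)}}(z')+A_\psi(y)+A_{f^{-\beta(v)}}(\psi y)+\kappa(v-u),$$
and it lies in $[-3h,h]$. Since $n\Lambda\delta+\kappa<h$, we conclude that $|A_\psi(y)|\le M$.

Finally, let $\eta\to0$ and $\mu\to0$, and pass to a subsequence along which $u,v,z,z',z'',y$ converge. In the limit $z''=z$ and $z,z'\in P$. By (12), both $(u,z')$ and $(v,z)$ lie in $N$. Therefore
$$y=f^{\beta(u)}(z')\in Y,\qquad\psi(y)=f^{\beta(v)}(z)\in Y,\qquad|A_\psi(y)|\le M.\qquad∎$$

## 5. Proofs of Theorem A and Corollary B

Write $K=\{\rho\le1\}$, where $\rho$ is smooth and positive away from $0$ and $\rho(tz)=t^2\rho(z)$ for $t\ge0$. Then $\lambda(X_\rho)=\rho$, and the flow of $\rho$ commutes with dilations. The closed characteristics of $\partial K$ are the periodic orbits of $X_\rho$ on $\partial K$, and their actions are their periods. At least one exists, by Rabinowitz's theorem [R1]. For the ball one can take any Hopf circle. Every periodic orbit of $X_\rho$ in $\mathbb C^n\setminus\{0\}$ has period at least $a=a(K)$.

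A *bump of height $h$* is a compactly supported smooth function $\chi:\mathbb R\to[0,h]$ with maximum $h$, whose only critical values are $0$ and $h$.

**Two sets in disjoint shells.** Choose $h\in(L,a)$ and two disjoint compact intervals $I_0,I_1\subset(h/a,1)$ with nonempty interiors. The shells $\Omega_j=\rho^{-1}(\operatorname{int}I_j)$ are open and connected. Let $\chi_j$ be a bump of height $h$ supported in $\operatorname{int}I_j$, and put $F_j=\chi_j\circ\rho$.

We check that $F_j$ is admissible. The action function of $\varphi^t_{F_j}$ is
$$t\chi_j(\rho)-t\chi_j'(\rho)\rho .$$
Where $\chi_j'(\rho)=0$, it equals $0$ or $th$. At any other fixed point, $|t\chi_j'(\rho)|$ is a period of an orbit of $X_\rho$. Then $|t\chi_j'(\rho)\rho|\ge a\rho>h$, so the action is negative or larger than $h$.

Proposition 5 now gives sets $Y_j\subset\Omega_j$ and constants $M_j$. Put $M=\max(M_0,M_1)$.

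**The set $X$.** Let $C\subset\partial K$ be a closed characteristic, and let $I$ be the convex hull of $I_0\cup I_1$. The annulus
$$Z=\{\sqrt s\,z:s\in I,\ z\in C\}$$
meets both shells and is invariant under the flow of every function of $\rho$.

Each $Y_j$ is a finite union of smooth images of closed connected $n$-manifolds. Join each of these images to $Z$ by a smooth arc inside $\Omega_j$. Let $X$ be the union of $Y_0$, $Y_1$, $Z$ and these finitely many arcs.

Then $X$ is a compact subset of $\operatorname{int}K$, and any two of its points are joined by a piecewise smooth path in $X$. Since $n\ge2$, we have $\mathcal H^n(X)<\infty$. Proposition 5 gives $e(X)\ge e(Y_0)\ge L$. By Lemma 1, it follows that $\mathcal H^n(X)>0$.

**The twist.** Choose $k\in C_c^\infty((0,\infty))$ with $k=0$ on $I_0$ and $k=3M$ on $I_1$. The flow of $k\circ\rho$ fixes $\Omega_0\cup\Omega_1$ pointwise and preserves $Z$. Hence its time-one map $\theta$ restricts to an element of $\operatorname{Ham}(X)$. Moreover,
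$$A_\theta=0\ \text{ on }\Omega_0,\qquad A_\theta=3M\ \text{ on }\Omega_1 .$$

Suppose that $\psi=\varphi_H^1$ agrees with $\theta$ on $X$ and that $\|H\|\le L$. By (1),
$$d(A_\psi-A_\theta)=\theta^*\lambda-\psi^*\lambda .$$
This form vanishes along every smooth path in $X$, so $A_\psi-A_\theta$ equals a constant $b$ on $X$. Thus $A_\psi=b$ on $Y_0$ and $A_\psi=b+3M$ on $Y_1$. Proposition 5 gives both $|b|\le M$ and $|b+3M|\le M$, which is impossible.

Therefore $\operatorname{diam}(X)\ge\big\|\theta|_X\big\|_X\ge L$. This proves Theorem A. ∎

For Corollary B, the lower bounds follow by taking $K=B$ and letting $L\to\pi$. The upper bounds and the vanishing follow from Lemma 1 and the standard inequality $e(B)\le\pi$. ∎

## 6. Proof of Theorem C

After a unitary change of coordinates, $U=\operatorname{diag}(e^{2i\alpha_1},\dots,e^{2i\alpha_n})$. Then $\frac12\Theta(U)$ is the least length of a closed interval $J\subset\mathbb R$ such that $\alpha_j\in J+\pi\mathbb Z$ for all $j$.

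**Upper bound.** Choose the $\alpha_j$ in an interval $[\alpha,\alpha+\frac12\Theta(U)]$. The flow of $\sum_j\alpha_j|z_j|^2-\alpha$ preserves $S$ and has time-one map $U$. On $S$ this function takes values in $[0,\frac12\Theta(U)]$. Cutting it off in thinner and thinner neighbourhoods of $S$ shows that $U|_S\in\operatorname{Ham}(S)$ and $\|U|_S\|_S\le\frac12\Theta(U)$.

**Lower bound.** Let $\psi=\varphi_H^1$ agree with $U$ on $S$, and write $E_\pm=E_\pm(H)$. Since $\frac12\Theta(U)<\pi$, we may assume that $\|H\|<\pi$. By (1) and $U^*\lambda=\lambda$, the function $A_\psi$ equals a constant $b$ on $S$. It suffices to prove that
$$b+\alpha_j\in[E_-,E_+]+\pi\mathbb Z\qquad\text{for every }j. \tag{13}$$
By symmetry it is enough to treat $j=1$. We will compose $\psi$ with a flow near $S$ that shifts only the actions belonging to the first coordinate axis.

*The auxiliary flow.* Choose $h\in(\|H\|,\pi)$ and a bump $\chi$ of height $h$ supported in $(-1,1)$. For $0<\eta<1-h/\pi$, put
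$$\rho=|z|^2,\qquad\rho_1=|z_1|^2,\qquad\chi_\eta(s)=\chi\Big(\frac{s-1}\eta\Big),\qquad F_\eta=\chi_\eta(\rho)\frac{\rho_1}\rho .$$
The flow of $F_\eta$ is
$$f_\eta^t(z)=e^{2i\nu}\big(e^{2i\vartheta}z_1,z_2,\dots,z_n\big),\qquad\vartheta=\frac{t\chi_\eta(\rho)}\rho,\qquad\nu=\big(t\chi_\eta'(\rho)-\vartheta\big)\frac{\rho_1}\rho. \tag{14}$$
Its action function is
$$A_{f_\eta^t}=tF_\eta-\nu\rho-\vartheta\rho_1=-\nu\rho. \tag{15}$$

We check that $F_\eta$ is admissible of height $h$. Outside the shell $\{|\rho-1|<\eta\}$ the action is zero. Inside it we have $\pi\rho>h$, and there are two kinds of fixed points.

* If $z_j\ne0$ for some $j\ge2$, then $\nu\in\pi\mathbb Z$. The action is zero or has absolute value larger than $h$.
* Otherwise $\rho_1=\rho$ and $t\chi_\eta'(\rho)=\nu+\vartheta\in\pi\mathbb Z$. The action is $t\chi_\eta(\rho)-t\chi_\eta'(\rho)\rho$. It is therefore $0$, $th$, negative, or larger than $h$.

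*A limiting critical value.* Take a sequence $\eta_k\to0$. For $t\in[0,1]$, let $c_k(t)$ be the min–max value of the word
$$\text{block for }tF_{\eta_k},\quad\text{block for }H,\quad-\mu_k|x|^2 .$$
By Lemma 4, (4) and (6), we can choose $\mu_k\in(0,1/k)$ so small that
$$E_--\tfrac1k\le c_k(t)-th\le E_++\tfrac1k\qquad\text{for all }t\in[0,1].$$
By (5) and (6), each $c_k$ is $h$-Lipschitz. After passing to a subsequence, $c_k$ converges uniformly to a continuous function $c_\infty$ with
$$c_\infty(t)-th\in[E_-,E_+]. \tag{16}$$

The set
$$\Sigma=\operatorname{Spec}\psi\ \cup\ \bigcup_{j=1}^n(b+\alpha_j+\pi\mathbb Z)$$
has measure zero. We claim that for each $t\in(0,1]$,
$$c_\infty(t)\in\Sigma\qquad\text{or}\qquad c_\infty(t)-th\in b+\alpha_1+\pi\mathbb Z. \tag{17}$$

Fix $t$, and write $f_k=f^t_{\eta_k}$. By Lemmas 2 and 3, there are points $z^k$ with
$$R_{\mu_k}\psi f_k(z^k)=z^k,\qquad c_k(t)=A_{f_k}(z^k)+A_\psi(f_kz^k).$$
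These points are bounded, because outside a fixed large ball the composition is just $R_{\mu_k}$. If infinitely many $z^k$ lie outside the corresponding shells $\{|\rho-1|<\eta_k\}$, then a limit point of those is a fixed point of $\psi$ with action $c_\infty(t)$. In that case (17) holds.

Otherwise we may assume that $z^k\to z\in S$. Since $f_k$ preserves $\rho$, we have $A_\psi(f_kz^k)\to b$. Let $\nu_k$ and $\vartheta_k$ be the values in (14) at $z^k$. By (15),
$$\nu_k\to\nu:=b-c_\infty(t).$$
The $\vartheta_k$ are bounded, so we may also assume that $\vartheta_k\to\vartheta$. Since $\psi=U$ on $S$, the fixed point equations converge to
$$e^{2i(\nu+\vartheta+\alpha_1)}z_1=z_1,\qquad e^{2i(\nu+\alpha_j)}z_j=z_j\quad(j\ge2).$$

If $z_j\neq0$ for some $j\ge2$, then $c_\infty(t)\in b+\alpha_j+\pi\mathbb Z\subset\Sigma$.

If not, then $|z_1|=1$, and so
$$c_\infty(t)\in b+\alpha_1+\vartheta+\pi\mathbb Z .$$
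In this case $\rho_1(z^k)/\rho(z^k)\to1$, and (14) shows that $\chi'_{\eta_k}(\rho(z^k))$ is bounded. Hence $\chi'\big((\rho(z^k)-1)/\eta_k\big)\to0$. The arguments lie in $[-1,1]$, so along a subsequence they converge to a critical point of $\chi$. It follows that $\vartheta\in\{0,th\}$. This proves (17).

*Conclusion.* By (16),
$$c_\infty(1)-c_\infty(0)\ge h-\|H\|>0 .$$
So $c_\infty((0,1])$ contains an interval of positive length and is not contained in $\Sigma$. The second alternative in (17) therefore holds for some $t$. Together with (16), it gives (13) for $j=1$.

Thus $\|H\|\ge\frac12\Theta(U)$, which proves the formula.

If the eigenvalues of $U$ are the $n$ distinct $n$-th roots of unity, then $\Theta(U)=2\pi(1-\frac1n)$. Hence $\operatorname{diam}(S)\ge(1-\frac1n)\pi$. ∎
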